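\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal L}

\begin{document}
\begin{frontmatter}

\title{Exact linear steps and unconditionally convergent high-order
imaginary-time iteration for rotating dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we derive new split-step algorithms for a rotating dipolar
Bose-Einstein condensate (BEC) in $d=2$ and $3$ dimensions, to replace the
Crank-Nicolson scheme in the programs of Mujo et al.\ (2026). Kinetic energy,
an anisotropic harmonic trap and rotation about any axis are propagated
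together without splitting error. This takes $2d$ one-dimensional Fourier
passes, as for a free particle. On every grid the step is exactly reversible in
real time, and is a positive contraction for every imaginary-time step $\tau$.
From it we build an iteration for stationary states that solves no linear
system. It converges for every $\tau$, every normalized initial state and all
strengths of the contact, dipolar and repulsive Lee-Huang-Yang (LHY)
interactions. With $m$ linear steps per iteration, the time-step error of the
energy is $O(\tau^{2m})$ for every $m$ in the mean-field stable regime. With the
LHY term it is $O(\tau^4)$ for $m\ge2$. The results are analytical, and no
computations are reported.
\end{abstract}

\end{frontmatter}

\begin{small}
\noindent{\bf New version method summary}

\medskip\noindent
{\em Reference of previous version:} Ref.~\cite{mujo}.

\medskip\noindent
{\em Does the new version supersede the previous version?:} It replaces the
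algorithm for harmonic traps rotating below the centrifugal limit. No program is
supplied.

\medskip\noindent
{\em Nature of problem:} We seek the dynamics and the stationary states of the
Gross-Pitaevskii (GP) equation of a trapped, rotating dipolar BEC, with or
without the LHY interaction.

\medskip\noindent
{\em Solution method:} Gaussian elimination on a $d\times d$ matrix turns the
linear propagator into fast Fourier transforms (FFTs) and bounded multipliers.
In real time this step alternates with the exact nonlinear flow. In imaginary
time it alternates with a pointwise solution for the density.

\medskip\noindent
{\em Reason for new version:} The observation of vortices in a dipolar BEC
\cite{klaus} motivated the programs of Ref.~\cite{mujo}. Their split-step
Crank-Nicolson scheme is at most of second order, and it comes with no
convergence guarantee in imaginary time. Better methods exist for parts of the
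problem. To compare them, we call the FFT of the whole array along one axis a
\emph{pass}.

In real time, exact factorizations with $2d$ passes are due to Bernier,
Crouseilles and Li \cite{bernier,bcl}; see also Refs.~\cite{bader,wei}. Zhang and
Xue \cite{zx} recently proved that two such exact integrators lose time symmetry
on a grid, so that nominally fourth- and sixth-order schemes can fall to first
order. Their repair uses two linear steps in each second-order stage. In
imaginary time, Chin and Krotscheck \cite{ck} factorized the two-dimensional
rotating anisotropic trap with six passes. A symmetric factorization is known
for a uniform magnetic field without a trap \cite{ack}.

Imaginary-time splittings of high order exist for linear \cite{cjk} and nonlinear
\cite{ck,thal} problems, but we know no global convergence theorem for the
nonlinear ones. Feng, Tang and Wang \cite{ftw} proved energy decay and global
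convergence for a gradient flow of the rotating nondipolar BEC, which solves an
elliptic system at each step. The splitting of Li, Zheng and Zhang \cite{lzz}
reaches the ground state of a nonrotating, nondipolar BEC under a step
restriction. The closest work to our iteration is by Guo, Cai and Wang
\cite{gcw}, from whom we take the idea of minimizing an energy built from a
semigroup. Their schemes, for contact interaction, decrease such an energy for
every step size. They have order one or two, truncate the nonlinearity, and need
a stabilizing constant that grows with the truncation level and with the maximum
of the trap.

\medskip\noindent
{\em Summary of revisions:}
(i) Theorem~\ref{t1} gives one explicit exact factorization for real and
imaginary time, with the least possible number of passes. It lowers the six
passes of Ref.~\cite{ck} to four, and it covers any rotation axis in three
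dimensions. It is symmetric on the grid with one linear step per stage, in place
of the two in Ref.~\cite{zx}.
(ii) Theorem~\ref{t2} proves convergence of the whole imaginary-time sequence,
with rotation, dipolar and LHY terms, and with no step restriction, truncation or
line search.
(iii) Theorem~\ref{t3} proves the orders stated in the abstract. It assumes
neither uniqueness, nondegeneracy nor smoothness of the state, and it allows
vortices.

The limit in (ii) is a stationary state, which need not be the global minimum.
Theorem~\ref{t3} concerns the time-step error in continuous space; we estimate
the spatial error only for the linear step. Conjugate-gradient minimizers
\cite{alt} have no time-step error, and we make no claim about running times
relative to them.
\end{small}

\section{The GP equation}

In dimensionless form, with $\|\psi\|=1$ in $L^2(\mathbb R^d)$, the equation is
\begin{equation}
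 i\partial_t\psi=H\psi+f(\psi),\qquad
 f(\psi)=\big(K|\psi|^2+\gamma|\psi|^3\big)\psi ,
\end{equation}
\begin{equation}
 H=-\tfrac12\nabla^2+\tfrac12x^TUx-\boldsymbol\Omega\cdot\mathbf L
  =\tfrac12(-i\nabla-Ax)^2+\tfrac12x^TWx .
\end{equation}
Here $A$ is the real antisymmetric matrix with $Ax=\boldsymbol\Omega\times x$,
and $W=U-A^TA$. We assume $W>0$, that is, rotation below the centrifugal limit.
The largest trap frequency $\omega=\|U\|^{1/2}$ then satisfies $\|A\|\le\omega$
and $\|W\|\le\omega^2$.

The LHY coefficient is $\gamma\ge0$. The operator $K$ is any Fourier multiplier
with a bounded, real, even symbol. For dipoles along $\mathbf n$ in three
dimensions the symbol is
$g+g_{\rm dd}[3(\mathbf n\cdot k)^2/|k|^2-1]$. The quasi-two-dimensional dipolar
symbol is also bounded. The energy is
\begin{equation}
 E(\psi)=\ip{\psi}{H\psi}+G(|\psi|^2),\qquad
 G(\rho)=\tfrac12\ip{\rho}{K\rho}+\tfrac{2\gamma}5\int\rho^{5/2}.
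\end{equation}

We write $F_j$ for the unitary Fourier transform $x_j\to k_j$. On a
\emph{grid}, always uniform, rectangular and centered, $F_j$ is the unitary
discrete transform and integrals are sums. There $K$ may be any real symmetric
matrix, which includes the usual truncated and zero-padded dipolar kernels.

\section{The linear step and real-time propagation}

Let the $d\times d$ matrix $b(z)$ solve
\begin{equation}\label{b}
 b''=2iAb'+Wb,\qquad b(0)=0,\quad b'(0)=I .
\end{equation}
Both $b$ and $b'$ are blocks of one $2d\times2d$ matrix exponential. Put
\begin{equation}
 P=b'b^{-1}-iA,\qquad \tilde P=b^{-1}b'-iA,\qquad Q=(b^{-1})^T .
\end{equation}
If the leading principal minors of $Q$ are nonzero, Gaussian elimination gives a
unique representation
\begin{equation}\label{ldu}
 x^TQx'=\sum_{j=1}^d q_j\,[x_j+\lambda_j(x)]\,[x_j'+\tilde\lambda_j(x')],
\end{equation}
where the linear forms $\lambda_j,\tilde\lambda_j$ involve only the coordinates
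$j+1,\dots,d$. With $\zeta_j=(\lambda_j-\tilde\lambda_j)/2$, define the
multipliers
\begin{align}
 D_0&=\exp\Big\{-\tfrac12x^TPx+\sum_jq_j\big[\tfrac12(x_j+\lambda_j)^2-\zeta_j^2\big]\Big\},&
 D_j&=\exp\Big\{-\frac{k_j^2}{4q_j}+ik_j\lambda_j+q_j\zeta_j^2\Big\},\nonumber\\
 \tilde D_0&=\exp\Big\{-\tfrac12x^T\tilde Px+\sum_jq_j\big[\tfrac12(x_j+\tilde\lambda_j)^2-\zeta_j^2\big]\Big\},&
 \tilde D_j&=\exp\Big\{-\frac{k_j^2}{4q_j}-ik_j\tilde\lambda_j+q_j\zeta_j^2\Big\}.
 \label{D}
\end{align}
The linear step is
\begin{equation}\label{T}
 T(z)=D_0F_1^{-1}D_1\cdots F_d^{-1}D_d\;\tilde D_dF_d\cdots\tilde D_1F_1\tilde D_0 .
\end{equation}

\begin{theorem}\label{t1}
Let $z=\tau>0$ be arbitrary, or let $z=it$ with $0<\omega|t|\le1/2$. Then
\eqref{ldu} exists, and the following hold.
\begin{enumerate}
\item[(a)] $T(z)=e^{-zH}$ on $L^2(\mathbb R^d)$.
\item[(b)] For $z=\tau$ all multipliers have modulus at most one. On every grid
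$T(\tau)$ is Hermitian and $0<T(\tau)\le I$.
\item[(c)] For $z=it$ all multipliers have modulus one. On every grid $T(it)$ is
unitary and $T(-it)T(it)=I$.
\item[(d)] Fix $z$ and a Schwartz function $\psi$. If all half-widths and Nyquist
wave numbers of the grid exceed $\ell$, the grid value of $T(z)\psi$ differs
from $e^{-zH}\psi$ by $O(\ell^{-n})$ in the grid norm, for every $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Symmetries.} Write $b=\sum_{n\ge1}b_nz^n/n!$. By \eqref{b}, $b_n$ is the
sum of all words of weight $n-1$ in the Hermitian letters $2iA$ (weight one) and
$W$ (weight two). This set of words is invariant under reversal. Hence
$b_n^*=b_n$ and $b_n^T=(-1)^{n-1}b_n$, so that
\begin{equation}\label{sym}
 b(\tau)^*=b(\tau),\qquad b(-z)=-b(z)^T,\qquad b(it)\ \text{is purely imaginary}.
\end{equation}

\emph{Existence of \eqref{ldu}.} Suppose $b(\tau)c=0$, and put $y(s)=b(s)c$. Then
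$y(0)=y(\tau)=0$ and
$\re(y^*y'')=(y^*iAy)'+y^*Wy$. Integration gives
$\int_0^\tau(|y'|^2+y^*Wy)\,ds=0$, so $c=y'(0)=0$. Thus $b(\tau)$ is Hermitian
and invertible for all $\tau>0$. It is positive definite for small $\tau$, and
therefore for all $\tau$. So $Q>0$, and \eqref{ldu} is its Cholesky
decomposition, with $q_j>0$ and $\tilde\lambda_j=\overline{\lambda_j}$.

For complex $z$ with $0<s=\omega|z|\le1/2$, comparison with the series solution
of $y''=2\omega y'+\omega^2y$ gives
\[
 \|b(z)/z-I\|\le e^{s}\,\frac{\sinh(\sqrt2s)}{\sqrt2s}-1<0.8 .
\]
All principal minors of $b$ are then nonzero. By Jacobi's complementary minor
identity, so are those of $Q$. For $z=it$ the matrix $zQ$ is real. Hence
$\lambda_j,\tilde\lambda_j$ are real, and $zq_j>0$ by continuity from $t=0$.

\emph{The kernel of $e^{-zH}$.} The classical motion obeys $p=\dot x+Ax$ and
$\ddot x=-2A\dot x-Wx$. Let $\beta(t)=-ib(it)$. The blocks
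$\partial x/\partial p_0$, $\partial x/\partial x_0$ and
$\partial p/\partial p_0$ of the flow are $\beta$, $\dot\beta+\beta A$ and
$\dot\beta+A\beta$. For small $t\ne0$, the standard formula for a quadratic
Hamiltonian \cite{mq,horm} gives the kernel of $e^{-itH}$ as
\[
 \det(2\pi i\beta)^{-1/2}\exp i\Big[\tfrac12x^T(\dot\beta+A\beta)\beta^{-1}x
 -x'^T\beta^{-1}x+\tfrac12x'^T\beta^{-1}(\dot\beta+\beta A)x'\Big],
\]
where the first and last matrices are symmetric. In our notation this is
\begin{equation}\label{ker}
 e^{-zH}(x,x')=\det(Q/2\pi)^{1/2}
 \exp\big(-\tfrac12x^TPx+x^TQx'-\tfrac12x'^T\tilde Px'\big).
\end{equation}
Pair both sides with compactly supported test functions. Since $H\ge0$, both are
holomorphic in the right half-disc $\omega|z|<1/2$ and near the positive axis.
They are continuous up to, and agree on, a segment of the imaginary axis. So
\eqref{ker} holds for all $z$ in the theorem. The symmetry of $P$ and $\tilde P$
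persists by analyticity.

(a) For $j\ge1$ the multipliers $D_j,\tilde D_j$ depend only on $k_j$ and
$x_{j+1},\dots,x_d$. Working outward from the center of \eqref{T}, we find that
the kernel of $T$ is $D_0(x)\tilde D_0(x')\prod_jI_j$, where
\begin{align*}
 I_j&=\frac1{2\pi}\int e^{ik(x_j-x_j')}D_j(k,x)\tilde D_j(k,x')\,dk\\
 &=\Big(\frac{q_j}{2\pi}\Big)^{1/2}
 \exp\Big\{-\frac{q_j}2\big[x_j+\lambda_j(x)-x_j'-\tilde\lambda_j(x')\big]^2
 +q_j\zeta_j(x)^2+q_j\zeta_j(x')^2\Big\}.
\end{align*}
This is a Gaussian integral for $z=\tau$ and a Fresnel integral for $z=it$.
Expand the square. The terms in $x$ alone and in $x'$ alone cancel the sums in
$D_0$ and $\tilde D_0$. The mixed terms add up to $x^TQx'$ by \eqref{ldu}. As
$\prod_jq_j=\det Q$, we recover \eqref{ker}.

(b) Here $\tilde P=P^*=\overline P$ and $\zeta_j=i\im\lambda_j$. Thus
$\tilde D_j=\overline{D_j}$ for $0\le j\le d$. Using
$x^TQx=\sum_jq_j|x_j+\lambda_j|^2$, we obtain
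\[
 |D_j|=\exp\Big[-\frac{(k_j+2q_j\im\lambda_j)^2}{4q_j}\Big]\le1\quad(j\ge1),
 \qquad |D_0|^2=\exp\big[-x^T\re(P-Q)\,x\big].
\]
By \eqref{ker}, $e^{-\tau H}(x,x)$ is a positive constant times $|D_0(x)|^2$.
The diamagnetic inequality \cite{simon} and $W\ge0$ give
$e^{-\tau H}(x,x)\le(2\pi\tau)^{-d/2}$ for all $x$. This forces
$\re(P-Q)\ge0$, so $|D_0|\le1$. On any grid, therefore, $T(\tau)=M^*M$, where
$M=\tilde D_dF_d\cdots F_1\tilde D_0$ is an invertible contraction.

(c) All exponents in \eqref{D} are now purely imaginary. By \eqref{sym},
$Q(-z)=-Q(z)^T$ and $P(-z)=-\tilde P(z)$. So $z\to-z$ changes the sign of $q_j$
and exchanges $\lambda_j$ with $\tilde\lambda_j$. Hence
$D_j(-z)\tilde D_j(z)=1=\tilde D_j(-z)D_j(z)$ for $0\le j\le d$, and the product
$T(-z)T(z)$ cancels factor by factor.

(d) Every intermediate function in the continuous product \eqref{T} is a Schwartz
function. By Poisson summation, the discrete transform maps the samples of its
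periodization to the samples of the periodization of its transform. Removing the
two periodizations costs $O(\ell^{-n})$. All grid factors are contractions, so
the $2d$ errors at most add.
\end{proof}

The count $2d$ is minimal among products of multipliers and one-dimensional
transforms that start and end in position space. With fewer passes, some axis
$j$ is never transformed. The product then commutes with $x_j$, whereas
\eqref{ker} does not.

To identify the grid Hamiltonian, put $a_j=\sum_{n>j}A_{nj}x_n$ and
$\chi=\sum_jx_ja_j$. The series of $b$ gives
\[
 Q=z^{-1}I+iA+O(z),\qquad x^T(P-Q)x=\tfrac z2x^TWx+O(z^2).
\]
Hence $q_j=z^{-1}+O(z)$, $\lambda_j=iza_j+O(z^2)$ and
$\tilde\lambda_j=-iza_j+O(z^2)$. All multipliers are thus analytic at $z=0$, with
$D_0(0)=e^{i\chi}=\tilde D_0(0)^{-1}$. On a grid $T(z)=I-zH_{\rm g}+O(z^2)$, where
\[
 H_{\rm g}=\tfrac12\sum_je^{i\chi}F_j^{-1}(k_j+2a_j)^2F_je^{-i\chi}+\tfrac12x^TWx
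\]
is the Fourier discretization of $H$ in a Landau gauge.

\begin{corollary}
Let $\mathcal N_t\psi=\exp[-it(K|\psi|^2+\gamma|\psi|^3)]\psi$ and
$\Psi_t=\mathcal N_{t/2}\circ T(it)\circ\mathcal N_{t/2}$. On every fixed grid,
$\Psi_t$ conserves the norm and is a symmetric second-order method for
$i\dot\psi=H_{\rm g}\psi+f(\psi)$. For $\gamma=0$ its symmetric compositions have
their full classical order $4,6,\dots$.
\end{corollary}

\begin{proof}
The map $\mathcal N_t$ leaves $|\psi|$ unchanged and is the exact flow of
$i\dot\psi=f(\psi)$. So $\Psi_t$ is consistent. By Theorem~\ref{t1}(c) it
conserves the norm and $\Psi_{-t}\circ\Psi_t$ is the identity. The orders follow
from the theory of symmetric methods \cite[Secs.~II.3, II.4]{hlw}, because $f$ is
$C^3$, and is a polynomial when $\gamma=0$.
\end{proof}

Adjacent nonlinear half steps merge. Each stage therefore costs $2d$ passes and
one dipolar convolution.

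\section{Imaginary-time iteration}

Fix $\tau>0$ and put $S=T(\tau)$. We recover $H=-\tau^{-1}\log S$ by
Gauss-Legendre quadrature, which is the classical Pad\'e approximation of the
logarithm \cite{higham}. Let $\theta_l,w_l$, $1\le l\le m$, be the nodes and
weights on $[0,1]$. Define
\begin{equation}\label{Hm}
 B_l=(1-\theta_l)I+\theta_lS,\qquad c_l=\frac{w_l}{\tau(1-\theta_l)},\qquad
 H_m=\frac1\tau\sum_lw_l(I-S)B_l^{-1}=\sum_lc_l\big(I-SB_l^{-1}\big),
\end{equation}
and $E_m(v)=\ip v{H_mv}+G(|v|^2)$. The inverses $B_l^{-1}$ are never computed.

In this section we work on a grid. Choose any $\sigma>0$ and any $\kappa>0$ with
$K\le\kappa I$. A positive upper bound for the symbol of $K$ will do, so $\kappa$
does not depend on the trap or the solution. Start from $\|v^0\|=1$ and
$\phi_l^0=v^0$, and write $\rho^n=|v^n|^2$. One iteration has three steps.
\begin{enumerate}
\item Compute $S\phi_l^n$ for each $l$, and set
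$y=\sigma v^n+\sum_lc_lS\phi_l^n$.
\item Set $v^{n+1}=r\,y/|y|$, with any phase where $y=0$. At each grid point $r$
is the largest nonnegative root of
\begin{equation}\label{root}
 \gamma r^4+\kappa r^3+(K\rho^n-\kappa\rho^n+\nu)\,r=|y| .
\end{equation}
The single real number $\nu$ is fixed by $\|r\|=1$.
\item Set $\phi_l^{n+1}=v^{n+1}+\theta_l(\phi_l^n-S\phi_l^n)$.
\end{enumerate}
The cost is $2dm$ passes, one dipolar convolution and monotone scalar root
finding. The $m$ linear steps are independent and can run in parallel.

The quantity that decreases is the augmented energy
\begin{align}
 \LL(v,\phi)&=G(|v|^2)+\sum_lc_l\big[\|v\|^2-2\re\ip v{S\phi_l}+\ip{\phi_l}{SB_l\phi_l}\big]
 \nonumber\\
 &=E_m(v)+\sum_lc_l\ip{\xi_l}{SB_l\xi_l}\ \ge\ E_m(v),
 \qquad \xi_l=\phi_l-B_l^{-1}v. \label{L}
\end{align}
For $m=1$ the iteration is of Douglas-Rachford type, and $\LL$ is analogous to
the merit function of Ref.~\cite{lipong}.

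\begin{theorem}\label{t2}
For every grid, $\tau>0$, $m\ge1$, $\gamma\ge0$, real symmetric $K$ and
normalized $v^0$, the iteration is well defined. With
$\LL^n=\LL(v^n,\phi^n)$ and $\delta_l=\phi_l^{n+1}-\phi_l^n$,
\begin{equation}\label{dec}
 \LL^{n+1}\le\LL^n-\sigma\|v^{n+1}-v^n\|^2-\sum_lc_l\ip{\delta_l}{S\delta_l}.
\end{equation}
The whole sequence $v^n$ converges to a solution of
\begin{equation}\label{stat}
 H_mv+f(v)=\mu v,\qquad\|v\|=1,\quad\mu\in\mathbb R,
\end{equation}
and $\LL^n$ decreases to $E_m(v)$.
\end{theorem}

\begin{proof}
\emph{Step 2 is a global minimization.} Consider
\[
 J(v)=\LL(v,\phi^n)+\sigma\|v-v^n\|^2
 +\tfrac12\ip{|v|^2-\rho^n}{(\kappa-K)(|v|^2-\rho^n)} .
\]
The last term is nonnegative and cancels the nonlocal quartic part of $G$. On the
unit sphere, and for any $\nu$, $J$ equals a constant plus
\[
 \int\Big[\tfrac{2\gamma}5|v|^5+\tfrac\kappa2|v|^4
 +(K\rho^n-\kappa\rho^n+\nu)|v|^2-2\re(\bar vy)\Big].
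\]
For given $r=|v|$, the integrand is smallest when $v$ has the phase of $y$. It is
then a strictly convex, coercive function of $r^2$, whose minimizer is the root
chosen in \eqref{root}. This root is continuous in $\nu$ and strictly decreasing
while positive. It tends to $\infty$ as $\nu\to-\infty$ and to $0$ as
$\nu\to\infty$. So exactly one $\nu$ gives $\|r\|=1$. For that $\nu$, $v^{n+1}$
minimizes the integral over all $v$, and hence minimizes $J$ on the sphere. From
$J(v^{n+1})\le J(v^n)=\LL^n$ we get
\[
 \LL(v^{n+1},\phi^n)\le\LL^n-\sigma\|v^{n+1}-v^n\|^2 .
\]

\emph{Step 3 lowers $\LL$.} Put $\xi_l=\phi_l^n-B_l^{-1}v^{n+1}$. Step 3 reads
$\delta_l=v^{n+1}-B_l\phi_l^n=-B_l\xi_l$, so it replaces $\xi_l$ by
$(I-B_l)\xi_l$. By Theorem~\ref{t1}(b), $0<B_l\le I$. The $l$th term of
\eqref{L} therefore drops by
\[
 c_l\ip{\xi_l}{SB_l[I-(I-B_l)^2]\xi_l}
 =c_l\ip{\delta_l}{S(2I-B_l)\delta_l}\ge c_l\ip{\delta_l}{S\delta_l}.
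\]
This proves \eqref{dec}.

\emph{Convergence.} We use Theorem~2.9 of Ref.~\cite{abs} in the following form.
Let $\Phi$ be proper, lower semicontinuous, semialgebraic, and continuous on its
closed domain. Let $X^n$ be a bounded sequence in that domain. Suppose that, for
fixed $c,C>0$,
\[
 \Phi(X^{n+1})\le\Phi(X^n)-c\|X^{n+1}-X^n\|^2,\qquad
 \operatorname{dist}\big(0,\partial\Phi(X^{n+1})\big)\le C\|X^{n+1}-X^n\|.
\]
Then $X^n$ converges to a critical point of $\Phi$.

Take $X=(v,\phi)$, and let $\Phi$ be $\LL$ plus the indicator function of
$\|v\|=1$. The function $\LL$ is $C^1$ and semialgebraic. The sequence is bounded
because $\|\phi_l^{n+1}\|\le1+\theta_l\|\phi_l^n\|$. The first inequality follows
from \eqref{dec} and $S>0$. For the second, step 2 gives
\[
 \big[K\rho^n+\kappa(\rho^{n+1}-\rho^n)+\gamma|v^{n+1}|^3+\nu\big]v^{n+1}=y .
\]
At $X^{n+1}$ we therefore have
\begin{align*}
 \tfrac12\nabla_v\LL&=\big[(K-\kappa)(\rho^{n+1}-\rho^n)\big]v^{n+1}
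 -\sigma(v^{n+1}-v^n)-\sum_lc_lS\delta_l+\Big(\sigma-\nu+\sum_lc_l\Big)v^{n+1},\\
 \tfrac12\nabla_{\phi_l}\LL&=c_lS(B_l-I)\delta_l .
\end{align*}
The real multiple of $v^{n+1}$ is normal to the sphere, and is absorbed by the
subdifferential of the indicator function. All other terms are
$O(\|X^{n+1}-X^n\|)$. So $X^n$ converges to a critical point. There
$S(B_l\phi_l-v)=0$, whence $\xi_l=0$ and $\LL=E_m(v)$. The equation in $v$ then
becomes \eqref{stat}.
\end{proof}

\section{Accuracy of the stationary states}

We return to $\mathbb R^d$, where $S=e^{-\tau H}$ by Theorem~\ref{t1}(a). We treat
two regimes, with the exponents shown:
\[
\begin{array}{lllll}
 \text{(I)}&\gamma>0,\ K\text{ of any sign}:&\alpha=5,&s=2,&p=\min(2m,4);\\[2pt]
 \text{(II)}&\gamma=0,\ K\ge cI\text{ for some }c>0:&\alpha=4,&s=2m,&p=2m.
\end{array}
\]
Regime (I) includes dominant dipolar attraction. In three dimensions with
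$g_{\rm dd}\ge0$, regime (II) means $g>g_{\rm dd}$. We write $\|\cdot\|_a$ for
the $L^a$ norm and $|u|_k=\|(1+H)^{k/2}u\|$. Let $\Pi$ be the spectral projector
of $H$ onto $[0,1/\tau]$. Let $e$ and $e_m$ be the infima of $E$ and $E_m$ over
normalized states, the latter taken in $L^2\cap L^\alpha$.

\begin{theorem}\label{t3}
Assume (I) or (II), and fix $m$ and a number $E_*$. There are $\tau_0,C>0$ such
that the following hold for $0<\tau\le\tau_0$.
\begin{enumerate}
\item[(a)] Let $v\in L^2\cap L^\alpha$ be any weak solution of \eqref{stat} with
$E_m(v)\le E_*$. Then $\psi=\Pi v/\|\Pi v\|$ satisfies
\[
 |E(\psi)-E_m(v)|\le C\tau^p,\qquad
 |H\psi+f(\psi)-\mu\psi|_{-1}\le C\tau^s,\qquad
 \|v-\psi\|\le C\tau^{s+1/2}.
\]
\item[(b)] The ground-state energy satisfies $e_m\le e\le e_m+C\tau^p$.
\end{enumerate}
\end{theorem}

The operator $H_m$ is bounded, so elliptic regularity does not apply to
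\eqref{stat}. The main task is to obtain bounds that are uniform in $\tau$. Below,
$\lesssim$ hides constants independent of $\tau\le1$ and of $v$.

\begin{lemma}\label{l1}
We have $H_m=\tau^{-1}R(\tau H)$, where
$\frac12\min(y,1)\le R(y)\le\min(y,C_m)$ for $y\ge0$, and
$y-R(y)\le C_my^{2m+1}$ for $0\le y\le1$.
\end{lemma}

\begin{proof}
With $X=1-e^{-y}$, $R(y)$ is the Gauss rule for
$y=\int_0^1X(1-\theta X)^{-1}d\theta$. Hence
$X\le R(y)\le\sum_lw_l/(1-\theta_l)$, and $X\ge\frac12\min(y,1)$. By the Gauss
remainder formula, $y-R(y)$ is a positive constant times
$[X/(1-\theta X)]^{2m+1}$ for some $\theta\in(0,1)$. The bracket lies between $0$
and $e^y-1$.
\end{proof}

We also use some standard facts. The symbol of $H$ is a positive definite
quadratic form. So $H$ has discrete spectrum and Schwartz eigenfunctions, and for
integers $k\ge0$ the norm $|u|_k$ is equivalent to
$\|u\|_{H^k}+\||x|^ku\|$ \cite{shubin}. Interpolation, duality and the Sobolev
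embeddings $H^{3/4}\subset L^4$ and $H^{9/10}\subset L^5$ give
\begin{equation}\label{bern}
 \|\Pi g\|\lesssim\tau^{-3/8}\|g\|_{4/3},\qquad
 \|\Pi g\|\lesssim\tau^{-9/20}\|g\|_{5/4}.
\end{equation}
The operator $K$ is bounded on every Sobolev space, and $H^2\subset L^\infty$.
The Moser product and composition estimates \cite{taylor} then give
\begin{equation}\label{moser}
 |f(u)|_k\le C(|u|_2)\,|u|_k .
\end{equation}
The weighted part of this bound follows from
$\|K|u|^2+\gamma|u|^3\|_\infty\le C(|u|_2)$. Estimate \eqref{moser} holds for all
$k$ in regime (II). In regime (I) it holds for $k\le3$, since $|u|^3u$ is a $C^3$
function of $u\in\mathbb C$, also at $u=0$. In both regimes it is available for
$k\le2s-1$.

\begin{proof}[Proof of Theorem~\ref{t3}]
\emph{First bounds.} For every $\epsilon>0$,
\begin{equation}\label{young}
 \|g\|_4^4\le\epsilon\|g\|_5^5+C_\epsilon\|g\|^2 .
\end{equation}
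So $G(|v|^2)\ge c\|v\|_\alpha^\alpha-C$ in both regimes. It follows that
$\ip v{H_mv}+\|v\|_\alpha^\alpha\lesssim1$. Testing \eqref{stat} with $v$ gives
$|\mu|\lesssim1$.

Write $u=\Pi v$ and $h=v-u$. Then $|v|^2=\rho_0+\rho_1+\rho_2$ with
$\rho_0=|u|^2$, $\rho_1=2\re(\bar uh)$ and $\rho_2=|h|^2$. By Lemma~\ref{l1},
$|u|_1\lesssim1$, and so $|u|_2\lesssim\tau^{-1/2}$. Agmon's inequality gives
$\|u\|_\infty\lesssim|u|_1^{1/2}|u|_2^{1/2}\lesssim\tau^{-1/4}$. Also
$\|K\rho_0\|_\infty\lesssim\|\rho_0\|_{H^2}\lesssim\|u\|_\infty|u|_2$. Therefore
\begin{equation}\label{Z}
 Z:=1+\|u\|_\infty^3+\|K\rho_0\|_\infty\lesssim\tau^{-3/4},\qquad
 \|f(u)\|\lesssim\big(\|u\|_4^2+\|u\|_6^3\big)\|u\|_\infty\lesssim|u|_2^{1/2}.
\end{equation}

\emph{The high-energy part.} We have
\begin{equation}\label{diff}
 f(v)-f(u)=[K(\rho_1+\rho_2)](u+h)+(K\rho_0)h+\gamma\big(|v|^3v-|u|^3u\big).
\end{equation}
The standard monotonicity inequality
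$\re[\bar h(|v|^3v-|u|^3u)]\ge|h|^5/8$ gives
\begin{align*}
 \re\ip h{f(v)-f(u)}
 &\ge\ip{\tfrac12\rho_1+\rho_2}{K(\rho_1+\rho_2)}+\ip{\rho_2}{K\rho_0}
   +\tfrac\gamma8\|h\|_5^5\\
 &\ge\ip{\rho_2}{K\rho_2}-\epsilon\|h\|_4^4+\tfrac\gamma8\|h\|_5^5-C_\epsilon Z\|h\|^2\\
 &\ge c\|h\|_\alpha^\alpha-CZ\|h\|^2 .
\end{align*}
The second line uses $\|\rho_1\|^2\le4Z\|h\|^2$. The third uses \eqref{young} in
regime (I) and $K\ge cI$ in regime (II).

Now test \eqref{stat} with $h$. Lemma~\ref{l1} gives
$\ip h{H_mh}\ge\|h\|^2/(2\tau)$. For small $\tau$ this absorbs
$(CZ+|\mu|)\|h\|^2$, by \eqref{Z}. For $0\le k\le2s-1$ put
$\eta_k=\tau^{(k+1)/2}|f(u)|_k$. Since $\Pi h=0$, we have
$|\ip h{f(u)}|\le\tau^{-1/2}\eta_k\|h\|$. We conclude that
\begin{equation}\label{high}
 \tau^{-1}\|h\|^2+\|h\|_4^4+\|h\|_\alpha^\alpha+|\ip h{f(u)}|\lesssim\eta_k^2 .
\end{equation}

\emph{The coupling term.} Let $Y=\|\Pi[f(v)-f(u)]\|$. In \eqref{diff} we estimate
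$[K(\rho_1+\rho_2)]h$ in $L^{4/3}$. The LHY term is at most
$C\gamma(|u|^3|h|+|h|^4)$ in modulus, and we estimate its second part in
$L^{5/4}$. All remaining terms are estimated in $L^2$. By \eqref{bern} and
\eqref{high},
\begin{align}
 Y&\lesssim Z\|h\|+Z^{1/3}\|h\|_4^2
 +\tau^{-3/8}\big(Z^{1/3}\|h\|+\|h\|_4^2\big)\|h\|_4+\gamma\tau^{-9/20}\|h\|_5^4\nonumber\\
 &\lesssim\big(Z\tau^{1/2}+Z^{1/3}\big)\eta_k+\tau^{-3/8}\eta_k^{3/2}+\tau^{-9/20}\eta_k^{8/5}.
 \label{Y}
\end{align}
In particular $Y\lesssim\tau^{-1/2}\eta_k$ whenever $\eta_k\lesssim1$.

\emph{The low-energy part.} Projecting \eqref{stat} gives
$H_mu=\mu u-\Pi f(v)$. On the range of $\Pi$, $H_m$ is a function of $H$ that is
at least $H/2$. So whenever $\eta_k\lesssim1$,
\begin{equation}\label{boot}
 |u|_{k+2}\lesssim|u|_k+|f(u)|_k+\tau^{-k/2}Y\lesssim|u|_k+|f(u)|_k .
\end{equation}
By \eqref{Z}, $\eta_0\lesssim\tau^{1/4}$. Hence \eqref{boot} applies with $k=0$
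and yields $|u|_2\lesssim1+|u|_2^{1/2}$. Thus $|u|_2\lesssim1$ and $Z\lesssim1$.

Next take $k=1,\dots,2s-1$ in turn. At each stage $|u|_k\lesssim1$ is already
known. So \eqref{moser} gives $|f(u)|_k\lesssim1$ and $\eta_k\lesssim1$, and
\eqref{boot} gives $|u|_{k+2}\lesssim1$. With $\eta=\eta_{2s-1}$ we arrive at
\begin{equation}\label{final}
 |u|_{2s+1}\lesssim1,\qquad\eta\lesssim\tau^s,\qquad
 \|h\|\lesssim\tau^{s+1/2},\qquad Y\lesssim\tau^s .
\end{equation}
The last bound follows from \eqref{Y}, because $Z\lesssim1$ and
$\eta\lesssim\tau$.

\emph{Proof of (a).} The projected equation can be written as
\[
 Hu+f(u)-\mu u=(H-H_m)u+(I-\Pi)f(u)-\Pi[f(v)-f(u)] .
\]
In the norm $|\cdot|_{-1}$ the three terms are at most $C\tau^s|u|_{2s+1}$,
$\eta$ and $Y$. For the first we used Lemma~\ref{l1} and $s\le2m$. The residual of
$u$ is therefore $O(\tau^s)$.

Since $p=\min(2m,2s)$, Lemma~\ref{l1} also gives
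$0\le E(u)-E_m(u)\lesssim\tau^p|u|_{p+1}^2\lesssim\tau^p$. Taylor expansion with
$Z\lesssim1$ gives
\[
 \big|G(|v|^2)-G(|u|^2)-2\re\ip h{f(u)}\big|\lesssim\|h\|^2+\|h\|_\alpha^\alpha .
\]
As $\ip h{H_mh}\le C_m\|h\|^2/\tau$, estimate \eqref{high} yields
$|E_m(v)-E_m(u)|\lesssim\eta^2\lesssim\tau^p$. Finally
$1-\|u\|^2=\|h\|^2\lesssim\tau^{2s+1}$. Replacing $u$ by $\psi$ thus changes the
state, its energy and its residual by $O(\tau^{2s+1})$. This proves (a).

\emph{Proof of (b).} Since $H_m\le H$, we have $e_m\le e$. For large
$\Lambda>1/\tau$, minimize $E_m$ on the unit sphere of the finite-dimensional
spectral subspace $\{H\le\Lambda\}$. A minimizer $v_\Lambda$ has
$E_m(v_\Lambda)\le E(\varphi_0)$, where $\varphi_0$ is a normalized lowest
eigenfunction of $H$. It satisfies \eqref{stat} against all test functions in
that subspace. The proof of (a) used only $v$, $h$ and the range of $\Pi$ as test
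functions. It therefore applies to $v_\Lambda$, uniformly in $\Lambda$, and gives
$E_m(v_\Lambda)\ge e-C\tau^p$. The union of these subspaces is dense in
$L^2\cap L^\alpha$, where $E_m$ is continuous. Letting $\Lambda\to\infty$ gives
$e_m\ge e-C\tau^p$.
\end{proof}

In regime (I) our proof stops at fourth order because $|\psi|^3\psi$ has limited
smoothness where $\psi$ vanishes, as it does on a vortex line. We do not claim
that this order is optimal.

\section*{Data availability}
No program was run and no data were produced for this work.

\begin{thebibliography}{99}

\bibitem{mujo} D. Mujo, D. Vudragovi\'c, P. Muruganandam, S. K. Adhikari, OpenMP
Fortran programs for rotating dipolar Bose-Einstein condensates, arXiv preprint
(August 2026).

\bibitem{klaus} L. Klaus et al., Observation of vortices and vortex stripes in a
dipolar condensate, Nature Phys. 18 (2022) 1453; arXiv:2206.12265.

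\bibitem{bernier} J. Bernier, Exact splitting methods for semigroups generated by
inhomogeneous quadratic differential operators, Found. Comput. Math. 21 (2021)
1401; arXiv:1912.13219.

\bibitem{bcl} J. Bernier, N. Crouseilles, Y. Li, Exact splitting methods for
kinetic and Schr\"odinger equations, J. Sci. Comput. 86 (2021) 10;
arXiv:1912.13221.

\bibitem{bader} P. Bader, Fourier-splitting methods for the dynamics of rotating
Bose-Einstein condensates, arXiv:1411.2905.

\bibitem{wei} L. Wei, S. Zhang, X. Zhang, Y. Zhang, Computing dynamics of spin-1
Bose-Einstein condensates with arbitrary-angle rotation via shear decomposition,
arXiv:2611.35706.

\bibitem{zx} T. Zhang, F. Xue, Fixed-grid symmetry defects and order recovery for
explicit Laplace-rotation integrators in Bose-Einstein dynamics,
arXiv:2607.07923.

\bibitem{ck} S. A. Chin, E. Krotscheck, Fourth-order algorithms for solving the
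imaginary-time Gross-Pitaevskii equation in a rotating anisotropic trap, Phys.
Rev. E 72 (2005) 036705; arXiv:cond-mat/0504270.

\bibitem{ack} M. Aichinger, S. A. Chin, E. Krotscheck, Fourth-order algorithms
for solving local Schr\"odinger equations in a strong magnetic field, Comput.
Phys. Commun. 171 (2005) 197.

\bibitem{cjk} S. A. Chin, S. Janecek, E. Krotscheck, Any order imaginary time
propagation method for solving the Schr\"odinger equation, arXiv:0809.3739.

\bibitem{thal} M. Thalhammer, G. Thalhammer-Thurner, Modified splitting methods
for Gross-Pitaevskii systems modelling Bose-Einstein condensates: Time evolution
and ground state computation, arXiv:2601.19838.

\bibitem{ftw} Z. Feng, Q. Tang, C. Wang, On the discrete normalized gradient flow
for computing ground states of rotating Bose-Einstein condensates: energy
dissipation and global convergence, IMA J. Numer. Anal. (2025),
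doi:10.1093/imanum/draf100.

\bibitem{lzz} J. Li, S. Zheng, X. Zhang, Global convergence of an efficient
splitting method for the defocusing Gross-Pitaevskii ground state problem,
arXiv:2609.13509.

\bibitem{gcw} J. Guo, Y. Cai, D. Wang, Efficient and stable diffusion generated
methods for ground state computation in Bose-Einstein condensates,
arXiv:2507.21564.

\bibitem{alt} X. Antoine, A. Levitt, Q. Tang, Efficient spectral computation of
the stationary states of rotating Bose-Einstein condensates by preconditioned
nonlinear conjugate gradient methods, J. Comput. Phys. 343 (2017) 92.

\bibitem{mq} M. Moshinsky, C. Quesne, Linear canonical transformations and their
unitary representations, J. Math. Phys. 12 (1971) 1772.

\bibitem{horm} L. H\"ormander, Symplectic classification of quadratic forms, and
general Mehler formulas, Math. Z. 219 (1995) 413.

\bibitem{simon} B. Simon, Functional Integration and Quantum Physics, Academic
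Press, 1979, Sec.~15.

\bibitem{hlw} E. Hairer, C. Lubich, G. Wanner, Geometric Numerical Integration,
2nd ed., Springer, 2006.

\bibitem{higham} N. J. Higham, Evaluating Pad\'e approximants of the matrix
logarithm, SIAM J. Matrix Anal. Appl. 22 (2001) 1126.

\bibitem{lipong} G. Li, T. K. Pong, Douglas-Rachford splitting for nonconvex
optimization with application to nonconvex feasibility problems, Math. Program.
159 (2016) 371.

\bibitem{abs} H. Attouch, J. Bolte, B. F. Svaiter, Convergence of descent methods
for semi-algebraic and tame problems, Math. Program. 137 (2013) 91.

\bibitem{shubin} M. A. Shubin, Pseudodifferential Operators and Spectral Theory,
2nd ed., Springer, 2001, Ch.~IV.

\bibitem{taylor} M. E. Taylor, Partial Differential Equations III: Nonlinear
Equations, 2nd ed., Springer, 2011, Ch.~13.

\end{thebibliography}
\end{document}
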